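\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ck}{\mathcal{C}_k}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Asynchronous Majority Dynamics on Trees and Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents in a network try to learn a binary state of the world from independent private signals, each \emph{correct} with probability $\frac12+\delta$. In every round a uniformly random agent announces the majority of her neighbours' current announcements, and follows her signal in a tie. Bahrani, Immorlica, Mohan and Weinberg conjectured that on every tree this process ends in a correct majority with high probability. We prove their conjecture, and show that the same is true on every \emph{planar} graph, with no restriction on the degrees. The result also covers graphs of bounded genus and graphs of bounded treewidth. On all these networks, with high probability, at least a $\frac12+\delta-o(1)$ fraction of the agents end up correct, which is optimal. Moreover, all but $\eps n$ of the $n$ agents reach their final opinion within $O_\eps(n)$ rounds, and all but $\eps n$ of the incorrect agents lie in incorrect communities of bounded size.
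\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

If each member of a large group is slightly more likely to be right than wrong, then a secret ballot almost certainly finds the truth. Conversation can destroy this advantage. People who copy their friends are no longer independent, and a mistake made by a few may be adopted by most of the group. Whether such an \emph{information cascade} occurs depends on who talks to whom.

Feldman, Immorlica, Lucier and Weinberg~\cite{FILW} introduced \emph{asynchronous majority dynamics} to study this dependence. Agents are initially silent. They speak in a random order, repeatedly, and each time they follow the majority of the neighbours who have already spoken. On the complete graph everybody copies the first speaker, so the group is wrong with constant probability. On the other hand, the process reaches a correct consensus on good expanders of bounded degree~\cite{FILW} and, as shown by Mohan and Pra{\l}at~\cite{MP}, on sparse connected binomial random graphs.

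Both positive results use expansion to turn an early lead into a consensus. Hierarchies and geographic networks do not expand. Small groups in them can hold on to a wrong opinion forever, so the natural goal is a correct \emph{majority}. This leads to the following question.
\begin{quote}
\emph{Which networks protect a correct majority until the end of the process, even though they never reach a consensus?}
\end{quote}

The question is already difficult for trees. Bahrani, Immorlica, Mohan and Weinberg~\cite{BIMW} proved that on every tree a correct majority forms at some point. They showed that it survives on preferential attachment trees and on balanced $M$-ary trees, and conjectured that it survives on all trees. The obstacle is that the process can run for a long time, and a late cascade that starts at a few nodes might reverse the outcome. In this paper we rule out such cascades on all trees and on all planar graphs.

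%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The Model}

Let $G=(V,E)$ be a simple graph on $n$ nodes, and fix $\delta\in(0,1/2)$. We write $1$ for the correct opinion, $-1$ for the incorrect one, and $0$ for silence. The nodes receive independent \emph{signals} $X(v)\in\{-1,1\}$ with $\Prob(X(v)=1)=1/2+\delta$. We call $\delta$ the \emph{bias}. In a configuration $\sigma\colon V\to\{-1,0,1\}$, the \emph{field} at $v$ is
\[
\frac{X(v)}{2}+\sum_{u\in N(v)}\sigma(u).
\]
Initially $\sigma\equiv0$. In each round a node is selected uniformly at random, independently of the past, and its announcement becomes the sign of its field. In other words, it follows the majority of its neighbours that have spoken and uses its signal to break a tie. A node is \emph{stable} if its announcement equals the sign of its field. Almost surely all nodes are eventually stable (see Subsection~\ref{sec:energy}), and then the process \emph{terminates}.

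%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Our Results}

For $k\in\N$, let $\Ck$ consist of all graphs of treewidth at most $k$, together with all graphs that have Euler genus at most $k$ after the deletion of at most $k$ nodes. In particular, $\mathcal{C}_1$ contains all forests and all planar graphs. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\delta\in(0,1/2)$, $k\in\N$ and $\eps>0$. There are constants $T$ and $n_0$ such that, for asynchronous majority dynamics on any graph in $\Ck$ with $n\ge n_0$ nodes, the following hold with probability at least $1-\eps$.
\begin{itemize}
\item[(a)] At termination, at least $(1/2+\delta-\eps)n$ nodes are correct.
\item[(b)] At most $\eps n$ nodes change their announcement after round $Tn$.
\item[(c)] In the subgraph induced by the nodes that are incorrect at termination, the components with more than $T$ nodes contain at most $\eps n$ nodes in total.
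\end{itemize}
\end{theorem}

Part (a) settles the conjecture of~\cite{BIMW}.

\begin{corollary}
Let $\delta\in(0,1/2)$. On any sequence of trees, or of planar graphs, with $n\to\infty$ nodes, asynchronous majority dynamics terminates in a correct majority with probability $1-o(1)$.
\end{corollary}

The constant $1/2+\delta$ cannot be improved: in a perfect matching, each pair adopts the signal of whichever member speaks first. The linear number of rounds in (b) is also optimal, as most nodes must speak at least once. For the two families of trees treated in~\cite{BIMW}, the corresponding bound was $O(n\log n/\log\log n)$. Finally, the assumption on the graph cannot be replaced by bounded average degree, by an example in~\cite{FILW}.

For bounded degrees, the proof also applies to the classical version of the process, in which all signals are public from the start.

\begin{theorem}\label{thm:announced}
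Let $d\in\N$. For graphs in $\Ck$ of maximum degree at most $d$, Theorem~\ref{thm:main} remains true when the initial configuration is $\sigma=X$. Here $T$ and $n_0$ may also depend on $d$.
\end{theorem}

Tamuz and Tessler~\cite{TT} conjectured that on graphs of bounded degree the state of the world can be recovered from the final opinions. Theorem~\ref{thm:announced} proves this for planar graphs in their asynchronous model, and shows that a majority vote suffices. The degree bound is needed here. On a star, with constant probability the centre starts with the wrong opinion and most leaves copy it before it is first selected.

\paragraph{Two obstacles to a cascade.} The first obstacle is topological. A cascade among nodes of moderate degree must travel along a long path of nodes that agree. With unbiased signals the two opinions are symmetric, and in the plane they block each other. The resulting barriers persist when the signals are biased towards the truth. The second obstacle concerns nodes of very large degree, which can pass a cascade to one another through the small groups between them. We show that if such a cascade could run, then its mirror image could undo it. The two together would form a cycle along which the energy of the system decreases, which is impossible.

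%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Future Directions}

\begin{itemize}
\item Does Theorem~\ref{thm:main} hold for every class of graphs with an excluded minor? Lemma~\ref{lem:noncoexistence} is the only step of our proof that needs more than this.
\item The proof uses compactness and gives no explicit bounds on $T$ and $n_0$. It would be interesting to find the worst-case probability of an incorrect majority on a tree with $n$ nodes.
\item Is Theorem~\ref{thm:announced} true for synchronous updates? In that setting nodes may oscillate with period two, and paths of opposite opinions can cross.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Related Work}

Information cascades were first studied for Bayesian agents who act once, in sequence~\cite{Banerjee,BHW}. For the model considered here, the closest works are~\cite{FILW,BIMW,MP}. Feldman et al.~\cite{FILW} observed that the \emph{expected} fraction of correct nodes at termination is at least $1/2+\delta$ on every graph, using an inequality for odd monotone functions from~\cite{MNT}. They conjectured that bounded degree suffices for a correct majority, and verified this for cycles. Theorem~\ref{thm:main} gives their conclusion on $\Ck$ without a degree bound. We follow~\cite{BIMW} in two respects: we show that nodes of large degree are reliable, and that most nodes settle early. Their proofs use the independence of the branches of a tree and the particular shape of the trees in question.

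When all signals are public from the start, Mossel, Neeman and Tamuz~\cite{MNT} proved that information is aggregated on sufficiently symmetric graphs and on expanders. Tamuz and Tessler~\cite{TT} proved that it is retained on finite graphs of slow growth if the bias is large enough. They also used energy to show that a large unanimous ball in such a graph protects its centre, and Lemma~\ref{lem:allplus} is an averaged form of that argument. Benjamini et al.~\cite{BCOTT} studied convergence on unimodular graphs, and Lemma~\ref{lem:dynamics}(ii) is an analogue of their result. For recent work on the synchronous process, see~\cite{GS} for random graphs and~\cite{BZZ} for stabilization times on trees.

Our percolation argument descends from Zhang's proof of non-coexistence in the plane (see~\cite{Grimmett}). We split the boundary of a ball into arcs as Glazman, Harel and Zelesko~\cite{GHZ} do. They show that a tail trivial, positively associated, symmetric colouring of a planar graph has either no infinite cluster or infinitely many. We do not know that the final opinions are tail trivial, and we must also exclude infinitely many clusters, so we give a self-contained argument. It uses a counting lemma in the spirit of Burton and Keane~\cite{BK}. The energy cycle of Subsection~\ref{sec:phase2} was suggested by return-point memory in the random-field Ising model~\cite{Sethna}.

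%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Notation}

We fix $\delta$ and $k$, and an integer $m=m(k)$ such that no graph in $\Ck$ has a $K_m$ minor. The letter $C$ denotes constants that depend only on $k$. The \emph{volume} of a set of nodes is $\vol(A)=\sum_{v\in A}(1+\deg v)$. We write $a_+=\max(a,0)$ and $a_-=\max(-a,0)$, and use $\vee$ and $\wedge$ for the pointwise maximum and minimum.

We work in continuous time. Each node has an independent Poisson clock of rate one and is selected when the clock rings. The configuration at time $t$ is $\sigma_t$. The sequence of selections has the same law as before, and about $tn$ rounds take place by time $t$.

\subsection{Coupling and Energy}\label{sec:energy}

A node is \emph{pinned} if it follows a prescribed trajectory in $\{-1,0,1\}$ instead of the update rule. Deleting a node has the same effect as pinning it to $0$. We always couple processes by giving them the same clocks. Induction over the rings gives two properties, which we use throughout. The process is \emph{monotone}: raising signals or pinned trajectories can only raise announcements. It is also \emph{odd}: negating all signals and pinned trajectories negates all announcements.

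As in~\cite{FILW}, convergence follows from a potential function. The \emph{energy} of a configuration is
\[
\Phi(\sigma)=-\sum_{uv\in E}\sigma(u)\sigma(v)-\frac12\sum_{v\in V}X(v)\sigma(v).
\]
Changing $\sigma(v)$ from $a$ to $b$ lowers $\Phi$ by $b-a$ times the field at $v$. Hence every change made by the update rule lowers $\Phi$ by at least $1/2$, and by at least $1$ if it reverses an opinion. Two configurations that agree outside a set $A$ have energies within $2\vol(A)$ of each other. Since $|\Phi|\le\vol(V)/2$ and $\Phi(0)=0$, there are at most $\vol(V)$ changes in total. Each unstable node changes at rate one, so
\begin{equation}\label{eq:unstable}
\int_0^\infty \E\,|\{v: v\text{ is unstable at time }t\}|\,dt\le\vol(V).
\end{equation}

\subsection{Tools}

We use Harris' inequality: under a product measure, two increasing events are positively correlated, and so are two decreasing events. The next two lemmas are standard. Their proofs can be found in the appendix.

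\begin{lemma}\label{lem:bias}
Let $f$ be an increasing $\{-1,1\}$-valued function of finitely many signals, and let $\E_\delta$ denote expectation under bias $\delta$.
\begin{itemize}
\item[(i)] If $f$ is odd, then $\E_\delta f\ge2\delta$.
\item[(ii)] There is $\kappa=\kappa(\delta)>0$, independent of $f$, such that $\E_\delta f\ge\kappa-2(\E_{\delta/2}f)_-$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:minor}
Let $G$ be a graph on $n$ nodes with no $K_m$ minor.
\begin{itemize}
\item[(i)] $G$ has at most $Cn$ edges.
\item[(ii)] For every $\eta>0$ there is $K=K(\eta,m)$ such that deleting at most $\eta n$ suitable nodes leaves components with at most $K$ nodes each.
\item[(iii)] Let $U\subseteq V$, and let $\mathcal P$ be a family of disjoint connected subsets of $V\setminus U$. At most $C|U|$ members of $\mathcal P$ have $m$ or more neighbours in $U$. Moreover, there are at most $C|U|+1$ distinct sets $N(P)\cap U$ with $P\in\mathcal P$.
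\end{itemize}
\end{lemma}

\subsection{Hubs and the Local Limit}

Statements (b) and (c) of Theorem~\ref{thm:main} become weaker as $T$ grows. It is therefore enough to show that, for every $\eps>0$, every sequence of graphs $G_n\in\Ck$ with $n\to\infty$ nodes has a subsequence along which the conclusion holds for some constant $T$. We fix such a sequence and pass to subsequences freely. Degrees and volumes are measured in $G_n$ unless stated otherwise.

We may assume that $\vol(\{v:\deg v=j\})/n$ converges to some $\mu_j$ for each $j$. By Lemma~\ref{lem:minor}(i), $\sum_j\mu_j\le C$. Let $D_n\to\infty$ so slowly that $\vol(\{v:\deg v\le D_n\})/n\to\sum_j\mu_j$. The \emph{hubs} are the nodes of degree larger than $D_n$. Let $H$ be the set of hubs, and put $\Gamma_n=G_n-H$. Then $|H|=o(n)$, so $H$ spans $o(n)$ edges. Note that $\vol(H)$ may be of order $n$, as in a star. By the choice of $D_n$,
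\begin{equation}\label{eq:ui}
\lim_{d\to\infty}\limsup_{n\to\infty}\frac1n\vol(\{v\in\Gamma_n:\deg v>d\})=0.
\end{equation}
We write $B_r(v)$ for the ball of radius $r$ about $v$ \emph{in $\Gamma_n$}, and $B_r(A)$ for the union of these balls over $v\in A$.

\begin{lemma}\label{lem:small}
For all $r\in\N$ and $\eps>0$ there are $\eta>0$ and $K$ such that the following hold for large $n$.
\begin{itemize}
\item[(i)] Every $A\subseteq V(\Gamma_n)$ with $|A|\le\eta n$ satisfies $\vol(B_r(A))\le\eps n$.
\item[(ii)] All but $\eps n$ nodes $v\in\Gamma_n$ satisfy $|B_r(v)|\le K$.
\item[(iii)] There is $Z\subseteq V(\Gamma_n)$ with $\vol(B_r(Z))\le\eps n$ such that each component of $\Gamma_n-Z$ has volume at most $K$ and is adjacent to fewer than $m$ hubs.
\end{itemize}
\end{lemma}

\begin{proof}
For every $d$ we have $|B_1(A)|\le\vol(A)\le(d+1)|A|+\vol(\{v\in\Gamma_n:\deg v>d\})$. Thus (i) follows from~\eqref{eq:ui} by induction on $r$. For (ii), apply (i) to the set of nodes of degree larger than a large constant $d$. For (iii), start with the set given by Lemma~\ref{lem:minor}(ii) and add the nodes of degree larger than $d$. The remaining components have bounded volume. By Lemma~\ref{lem:minor}(iii), only $o(n)$ of them are adjacent to $m$ or more hubs. Add these to $Z$ as well, and apply (i).
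\end{proof}

By Markov's inequality, (i) also applies to random sets: if $\E|A|/n$ is small enough, then so is $\E\vol(B_r(A))/n$.

By (ii), we may assume that $\Gamma_n$, rooted at a uniformly random node, converges locally to a random connected, locally finite rooted graph $(\Gamma,o)$~\cite{BS}. We give the nodes of $\Gamma_n$ and $\Gamma$ independent, identically distributed \emph{labels}, such as clocks and signals. For any bounded measurable function of a labelled ball of fixed radius, the expected average over the nodes of $\Gamma_n$ converges to the expectation at $o$. We use the notation $B_r(v)$ in $\Gamma$ too.

A \emph{factor} assigns to each node $v$ of $\Gamma$ the value of a fixed measurable function of the labelled graph rooted at $v$. The labelled graph $(\Gamma,o)$ is unimodular, and we need two standard consequences of the mass transport principle~\cite{AL}. First, a property that holds almost surely (a.s.) at $o$ holds a.s.\ at every node. Second, when $\Gamma$ is infinite, a set of nodes defined by a factor is a.s.\ empty or infinite. The following lemma is proved in the appendix.

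\begin{lemma}\label{lem:limit}
Almost surely, either every finite subgraph of $\Gamma$ is planar, or every ball about $o$ is contained in a finite set with at most $2k+2$ neighbours outside it.
\end{lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Network without Hubs}\label{sec:nohubs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we ignore the hubs. We write $\rho_t$ for the process on $\Gamma_n$ or on $\Gamma$, and $\rho^X_t$ when we need to specify the signals. The goal is to show that each correct final opinion is guaranteed by a finite part of the network, whatever happens elsewhere.

\begin{definition}
A node $v$ of $\Gamma_n$ or $\Gamma$ is \emph{$r$-safe} if, when all nodes outside $B_r(v)$ are pinned to $-1$, it announces $1$ at all times $t\ge r$. (Hubs are absent here.) We write $F_r$ for the set of $r$-safe nodes, and $F=\bigcup_{r\ge1}F_r$ for the set of \emph{safe} nodes.
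\end{definition}

By monotonicity, $F_r\subseteq F_{r+1}$. Whether $v\in F_r$ depends only on the graph $B_{r+1}(v)$ and the labels in $B_r(v)$. Moreover, an $r$-safe node $v$ announces $1$ from time $r$ on in the process on $G_n$, provided that no hub adjacent to $B_r(v)$ ever announces $-1$.

\paragraph{Overview.} The proof of Theorem~\ref{thm:main} has four parts.
\begin{itemize}
\item \textbf{Percolation} (Subsection~\ref{sec:percolation}). A symmetric monotone colouring of $\Gamma$ has only finite clusters once a random set of nodes is removed, however sparse that set is.
\item \textbf{Safe nodes} (Subsection~\ref{sec:safe}). We obtain biased signals from unbiased ones by turning some of them to $1$. This creates a sparse set of safe nodes, which plays the role of the removed set. We deduce that the unsafe nodes form finite islands.
\item \textbf{Hubs, Phase 1} (Subsection~\ref{sec:phase1}). During any bounded time interval, almost all hubs announce only $1$.
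\item \textbf{Hubs, Phase 2} (Subsection~\ref{sec:phase2}). The energy cycle shows that almost all hubs announce only $1$ forever.
\end{itemize}

This section is devoted to the following statement.

\begin{proposition}\label{prop:safe}
Let $\delta'\in(0,1/2)$. Give the nodes of $\Gamma$ independent uniform signs $Y(v)$ and independent signs $\xi(v)$ with $\Prob(\xi(v)=1)=2\delta'$. Put $X=Y\vee\xi$, so that $X$ has bias $\delta'$, and let $F$ be the set of safe nodes for $X$. Then a.s.\ the limits $\rho^X_\infty$ and $\rho^Y_\infty$ exist,
\[
F=\{\rho^X_\infty=1\}\supseteq\{\rho^Y_\infty=1\},
\]
and every component of $\Gamma-F$ is finite.
\end{proposition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Percolation}\label{sec:percolation}

Suppose that the nodes are coloured with $-1$, $0$ and $1$. A \emph{cluster} is a component of the subgraph induced by colour $1$, or of the subgraph induced by colour $-1$.

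\begin{lemma}\label{lem:counting}
Let $\chi$ be a factor colouring of $\Gamma$. Almost surely, no finite connected set of colour $0$ is adjacent to $m$ or more infinite clusters.
\end{lemma}

\begin{proof}
Suppose not. Then there are $b\in\N$ and $\gamma>0$ such that, with probability at least $\gamma$, the root lies in such a set with at most $b$ nodes, all of degree at most $b$ in $\Gamma$. Let $\eps>0$. By Lemma~\ref{lem:small}(iii), there is $Z$ with $\vol(Z)\le\eps n$ such that the components of $\Gamma_n-Z$ have at most $K$ nodes.

Call a connected set $S$ of colour $0$ a \emph{junction} if it has at most $b$ nodes, all of degree at most $b$ (in $\Gamma$ or $\Gamma_n$), and has $m$ neighbours of nonzero colour with the following properties. Each of them lies in a monochromatic connected set of $K+1$ nodes, and no two of them are joined by a monochromatic path with at most $K$ nodes. The root of $\Gamma$ lies in a junction with probability at least $\gamma$, and this event depends only on a ball of bounded radius. Approximate $\chi$ by a rule that reads only a large labelled ball, and apply this rule to $\Gamma_n$. For large $n$ we obtain a colouring of $\Gamma_n$ in which at least $\gamma n/2$ nodes lie in junctions. A greedy choice gives $\gamma'n$ disjoint junctions, where $\gamma'>0$ depends only on $\gamma$ and $b$.

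Consider the clusters of $\Gamma_n-Z$ that are adjacent to $Z$, together with the single nodes of $Z$ that have nonzero colour. These are at most $\vol(Z)$ disjoint connected sets, and they avoid all junctions. The $m$ special neighbours of a junction lie in $m$ different sets of this family, because the components of $\Gamma_n-Z$ have at most $K$ nodes. Contract each set of the family and apply Lemma~\ref{lem:minor}(iii). We get $\gamma'n\le C\eps n$, a contradiction for small $\eps$.
\end{proof}

\begin{lemma}\label{lem:noncoexistence}
Give the nodes of $\Gamma$ independent clocks, uniform signs $Y(v)$, and uniform variables $U(v)\in[0,1]$. Let $\zeta$ be a $\{-1,1\}$-valued factor of the clocks and $Y$ that is increasing in $Y$ and a.s.\ odd in $Y$. Let $q$ be a $(0,1)$-valued factor of the clocks, and put $\Lambda=\{v:U(v)<q(v)\}$. Then a.s.\ all components of $\{\zeta=1\}\setminus\Lambda$ and of $\{\zeta=-1\}\setminus\Lambda$ are finite.
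\end{lemma}

\begin{proof}
Give colour $0$ to $\Lambda$ and colour $\zeta(v)$ to every other node $v$. We call $\Gamma$ together with its clocks the \emph{environment}. All probabilities in this proof are conditional on the environment, and we discard null sets of environments without comment. We may assume that $\Gamma$ is infinite. Note that the law of the colouring is invariant under exchanging $1$ and $-1$, and that $\Prob(\zeta(v)=-1)=1/2$ for each $v$.

\emph{Step 1: few infinite clusters.} Let $S$ be a finite connected set. The event $S\subseteq\Lambda$ has positive probability and is independent of the colouring outside $S$. Hence, by Lemma~\ref{lem:counting}, a.s.\ fewer than $m$ infinite clusters of $\Gamma-S$ are adjacent to $S$.

\emph{Step 2: a zero-one law.} Let $\mathcal I$ be the event that there is an infinite cluster of colour $1$. Let $e_r(v)$ be the smallest value of $\Prob(\mathcal I\triangle\mathcal J)$ over events $\mathcal J$ determined by $Y$ and $U$ on $B_r(v)$. This is a factor of the clocks, and $e_r(o)\to0$ as $r\to\infty$. Given $\eta>0$, the set $\{v:e_r(v)\le\eta\}$ is therefore nonempty for some $r$, and hence infinite. Two of its nodes are at distance more than $2r$, so $\mathcal I$ is within $\eta$ of each of two independent events. Thus $|\Prob(\mathcal I)-\Prob(\mathcal I)^2|\le4\eta$, and so $\Prob(\mathcal I)\in\{0,1\}$.

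Suppose for a contradiction that $\Prob(\mathcal I)=1$. Then
\begin{equation}\label{eq:hit}
\Prob(B_r(o)\text{ meets no infinite cluster of colour }1)\to0\qquad\text{as }r\to\infty.
\end{equation}
In the second case of Lemma~\ref{lem:limit}, the ball is cut off from infinity by at most $2k+2$ nodes. By Harris' inequality, $\zeta=-1$ at all of them with probability at least $2^{-2k-2}$, contrary to~\eqref{eq:hit}. We may therefore assume that all finite subgraphs of $\Gamma$ are planar.

\emph{Step 3: alternating paths.} Put $M=3m^2+1$ and $\eta=1/(4M)$. Choose $S=B_r(o)$ so that the probability in~\eqref{eq:hit} is less than $(\eta/2)^M$. The edges leaving $S$ have a linear order with the following property:
\begin{quote}
if $e_1<e_2<e_3<e_4$, then $\Gamma-S$ does not contain two disjoint paths, one joining the outer ends of $e_1$ and $e_3$, and the other joining those of $e_2$ and $e_4$.
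\end{quote}
Indeed, embed a large ball in the plane, contract $S$ to a point, and list the edges in their order around that point. The Jordan curve theorem gives the property for paths in this ball. There are finitely many orders, so one of them works for arbitrarily large balls.

For a set $J$ of edges leaving $S$, let $f(J)$ be the probability that no edge of $J$ leads to an infinite cluster of colour $1$ in $\Gamma-S$. These events are decreasing in $Y$ and $U$, so Harris' inequality gives $f(J\cup J')\ge f(J)f(J')$. For a single edge, $f\ge1/2$. For the set of all edges leaving $S$, $f<(\eta/2)^M$.

Go through the edges in order and group them into intervals, closing the current interval $J$ as soon as $f(J)\le\eta$. Every interval, including a final unclosed one, has $f(J)>\eta/2$. Hence at least $M$ intervals are closed. By symmetry and the union bound, with probability at least $1-2M\eta=1/2$ each of the first $M$ intervals leads to infinite clusters of both colours in $\Gamma-S$. By Step 1 and the pigeonhole principle, four of these intervals lead to the same pair of clusters. The cluster of colour $1$ joins the first of the four to the third, and the cluster of colour $-1$ joins the second to the fourth. This contradicts the choice of the order. So $\Prob(\mathcal I)=0$, and the statement for colour $-1$ follows by symmetry.
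\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Safe Nodes}\label{sec:safe}

The degrees in $\Gamma$ may be unbounded, so we first check that influence cannot travel infinitely far in finite time. For a node $v$ of $\Gamma$ or $\Gamma_n$, let $I_t(v)$ be the union of all walks $v=v_0,v_1,\ldots,v_j$ in that graph ($j\ge0$) such that $v_0,\ldots,v_{j-1}$ ring at some times $t\ge t_0>\cdots>t_{j-1}$. When $I_t(v)$ is finite, the trajectory of $v$ up to time $t$ is determined by the clocks and signals in $I_t(v)$. It is unaffected by pinning nodes outside this set.

\begin{lemma}\label{lem:dynamics}
Suppose that the signals are independent and identically distributed.
\begin{itemize}
\item[(i)] Almost surely all sets $I_t(v)$ in $\Gamma$ are finite, so the process on $\Gamma$ is well defined. For each $t$,
\[
\lim_{r\to\infty}\limsup_{n\to\infty}\frac1n\,\E\vol(\{v\in\Gamma_n:I_t(v)\not\subseteq B_r(v)\})=0.
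\]
\item[(ii)] Almost surely every node of $\Gamma$ changes its announcement finitely often, and all nodes are stable in the limit $\rho_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:noncoexistence} with $\zeta=Y$ and $q=1/2$ shows that independent site percolation on $\Gamma$ with parameter $1/4$ has only finite components. In a time window of length $1/4$, each node rings independently with probability less than $1/4$. Hence the nodes that ring in the window form finite components. The set $I_t(v)$ is contained in a set obtained from $\{v\}$ in $\lceil4t\rceil$ steps, each of which adds finitely many such components and their neighbours. So it is finite. The limit in (i) follows from local convergence and Lemma~\ref{lem:small}(i).

On $\Gamma_n$ there are at most $Cn$ changes. By (i) and local convergence, the expected number of changes at $o$ up to any time $t$ is at most $C$. So $o$ changes finitely often, and hence so does every node. Every clock rings infinitely often, so all nodes are stable in the limit.
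\end{proof}

\begin{lemma}\label{lem:allplus}
If all signals equal $1$, then a.s.\ every node of $\Gamma$ is safe.
\end{lemma}

\begin{proof}
Fix $\eta>0$, and choose $t$ so that the nodes of $\Gamma_n$ that have not rung by time $t$ have expected volume at most $\eta n$. By Lemmas~\ref{lem:small}(iii) and~\ref{lem:dynamics}(i), there is a set $Z$ such that the components of $\Gamma_n-Z$ have at most $K$ nodes, and the nodes $v$ with $I_t(v)\cap Z\ne\emptyset$ have expected volume at most $\eta n$.

Run the process on $\Gamma_n$ with $Z$ pinned to $-1$, and let $A$ be the set of nodes not announcing $1$ at time $t$. Then $\E\vol(A)\le2\eta n$. The constant configuration $1$ minimizes the energy, so at time $t$ the energy is within $2\vol(A)$ of its minimum. Hence at most $4\vol(A)$ further changes occur. In expectation, all but $10\eta n$ nodes announce $1$ at all times from $t$ on. Each such node is $r$-safe for $r\ge\max(K,t)$, since its component of $\Gamma_n-Z$ lies in its ball of radius $r$. Thus $\Prob(o\in F_r)\ge1-10\eta$, and $\eta$ was arbitrary.
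\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:safe}]
The limits exist by Lemma~\ref{lem:dynamics}. Let $r(v)$ be the least $r\ge1$ for which $v$ is $r$-safe when all signals equal $1$. This is a factor of the clocks, and it is finite by Lemma~\ref{lem:allplus}. If $\xi=1$ on $B_{r(v)}(v)$, then $v\in F$.

We first find a product subset of $F$. Given $\Gamma$ and the clocks, toss an independent coin for each pair $(v,w)$ with $w\in B_{r(v)}(v)$, with success probability
\[
\frac{2\delta'\,2^{-r(v)}}{|B_{r(v)}(w)|}.
\]
For fixed $w$ these probabilities sum to at most $2\delta'\sum_{r\ge1}2^{-r}=2\delta'$. So we may generate $\xi$, with its correct law and independently of $Y$, in such a way that $\xi(w)=1$ whenever some coin $(v,w)$ succeeds. Let $\Lambda$ be the set of nodes $v$ for which all coins $(v,w)$ succeed. Then $\Lambda\subseteq F$. Given $\Gamma$ and the clocks, nodes belong to $\Lambda$ independently of each other and of $Y$, with probabilities $q(v)\in(0,1)$ that form a factor of the clocks. Lemma~\ref{lem:noncoexistence} applies to $\zeta=\rho^Y_\infty$ and shows that
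\begin{equation}\label{eq:finite}
\{\rho^Y_\infty=1\}\setminus F\quad\text{and}\quad\{\rho^Y_\infty=-1\}\setminus F\quad\text{have only finite components.}
\end{equation}

Next we claim that, for $X'\in\{Y,X\}$, the set $\{\rho^{X'}_\infty=1\}\setminus F$ has no finite component. Suppose that $S$ is one, and let $v\in S$. Choose $t\in\N$ so that $\rho^{X'}_t=1$ on $S$ and all safe neighbours of $S$ are $t$-safe. Choose $r\ge t$ so that $B_r(v)$ contains $I_t(u)$ for each $u\in S$, and contains the ball of radius $t$ about each neighbour of $S$. Run the process with signals $X\ge X'$ and all nodes outside $B_r(v)$ pinned to $-1$. At time $t$ all of $S$ announces $1$, and the safe neighbours of $S$ announce $1$ from then on. Each $u\in S$ is stable in $\rho^{X'}_\infty$, and each neighbour of $u$ that has value $1$ in that configuration is either in $S$ or safe. So after time $t$, no node of $S$ can be the first to change to $-1$. Hence $v$ is $r$-safe, a contradiction.

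The claim for $X'=Y$, together with~\eqref{eq:finite}, gives $\{\rho^Y_\infty=1\}\subseteq F$. Therefore $\Gamma-F$ is induced by $\{\rho^Y_\infty=-1\}\setminus F$, and its components are finite by~\eqref{eq:finite}. The claim for $X'=X$ now gives $\{\rho^X_\infty=1\}\subseteq F$. The reverse inclusion follows from monotonicity.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hubs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We return to the process $\sigma_t$ on $G_n$. A hub is \emph{bad} if it announces $-1$ at some time. Our aim is to prove that bad hubs are negligible, even when weighted by degree.

\begin{proposition}\label{prop:hubs}
The expected volume of the set of bad hubs is $o(n)$.
\end{proposition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Phase 1: Bounded Time}\label{sec:phase1}

\begin{proposition}\label{prop:phase1}
For every fixed $T$, the hubs that announce $-1$ by time $T$ have expected volume $o(n)$.
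\end{proposition}

\begin{proof}
For a hub $h$, write $d_h=\deg h$. Let $\beta_h(t)$ be the probability that $h$ announces $-1$ by time $t$, and let $g_h(t)=\Prob(\sum_{v\in N(h)}\sigma_t(v)\le0)$. The clock of $h$ rings at rate one independently of the past, so $\beta_h(t)\le\int_0^tg_h(u)\,du$. For a constant $b\ge0$, write $a_h\preceq b$ if $\sum_{h\in H}d_h(a_h-b)_+=o(n)$. We will show that, for each fixed $t>0$,
\begin{equation}\label{eq:step}
\beta_h(t)\preceq b\quad\text{implies}\quad g_h(t)\preceq 2mb/\delta.
\end{equation}
Since $\beta_h(t)\le1$, induction on $j$ and dominated convergence then give $\beta_h(t)\preceq(2mt/\delta)^j/j!$ for all $j$ and $t$. Letting $j\to\infty$ proves the proposition.

Fix $t>0$ and put $\lambda=1-e^{-t}$. We compare $\sigma_t$ with the process $\rho_t$ on $\Gamma_n$. Given the clocks, $\rho_t(v)$ is an odd increasing function of the signals, with values in $\{-1,1\}$ if $v$ has rung. So $\E\rho_t(v)\ge2\delta\lambda$ by Lemma~\ref{lem:bias}(i). Put $L_h=\sum_{v\in N(h)\setminus H}\rho_t(v)$. We claim that
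\begin{equation}\label{eq:lln}
\sum_{h\in H}\E|L_h-\E L_h|=o(n).
\end{equation}
To see this, replace $\rho_t(v)$ by its value in the process on $B_r(v)$ alone, and by $0$ if $|B_{2r}(v)|>K$. By Lemmas~\ref{lem:small} and~\ref{lem:dynamics}(i), this changes the sum in~\eqref{eq:lln} by an arbitrarily small multiple of $n$ when $r$ and $K$ are large. Each new variable is independent of all but at most $K$ others, so the new $L_h$ has variance at most $Kd_h$. Finally, $\sum_h\sqrt{Kd_h}\le\sqrt{K/D_n}\vol(H)=o(n)$.

Let $\mathcal A_h$ be the event that $L_h-|N(h)\cap H|\le\delta\lambda d_h$. On this event, $|L_h-\E L_h|+2|N(h)\cap H|\ge\delta\lambda d_h$. Since $H$ spans $o(n)$ edges, \eqref{eq:lln} gives $\Prob(\mathcal A_h)\preceq0$. If $\mathcal A_h$ fails and $\sum_{v\in N(h)}\sigma_t(v)\le0$, then at least $\delta\lambda d_h/2$ neighbours $v\in\Gamma_n$ of $h$ satisfy $\sigma_t(v)<\rho_t(v)$. With $\alpha_v=\Prob(\sigma_t(v)<\rho_t(v))$, Markov's inequality yields
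\begin{equation}\label{eq:g}
g_h(t)\le\Prob(\mathcal A_h)+\frac{2}{\delta\lambda d_h}\sum_{v\in N(h)\setminus H}\alpha_v.
\end{equation}

Let $H_r(v)$ be the set of hubs adjacent to $B_r(v)$. If $\sigma_t(v)<\rho_t(v)$ and $I_t(v)\subseteq B_r(v)$, then $v$ has rung, and by monotonicity some hub in $H_r(v)$ announced $-1$ before the last ring of $v$ in $[0,t]$. This last ring occurs at time $u$ with density $e^{-(t-u)}$, independently of the history before $u$. Hence
\[
\alpha_v\le\Prob(I_t(v)\not\subseteq B_r(v))+\lambda\sum_{h'\in H_r(v)}\beta_{h'}(t).
\]
For fixed $r$, all but $o(n)$ nodes $v$ have $|H_r(v)|<m$. Otherwise Lemma~\ref{lem:small}(ii) would give, along a subsequence, linearly many disjoint balls each adjacent to $m$ hubs, contrary to Lemma~\ref{lem:minor}(iii).

Now assume that $\beta_h(t)\preceq b$, and fix $\eta>0$. The hubs with $\beta_h(t)>b+\eta$ have volume $o(n)$. By Lemma~\ref{lem:small}(i), the nodes $v$ with such a hub in $H_r(v)$ also have volume $o(n)$. So $\sum_{h'\in H_r(v)}\beta_{h'}(t)\le m(b+\eta)$ outside a set of volume $o(n)$. Letting $r\to\infty$ and $\eta\to0$, and using Lemma~\ref{lem:dynamics}(i), we obtain
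\[
\sum_{v\in\Gamma_n}\deg(v)\,(\alpha_v-\lambda mb)_+=o(n).
\]
Together with~\eqref{eq:g}, this proves~\eqref{eq:step}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Phase 2: Unbounded Time}\label{sec:phase2}

We cut $\Gamma_n$ into bounded pieces, and consider every order in which hubs might switch to $-1$. A hub switches voluntarily only if the opinions of its neighbours have nonpositive sum. We show that, for every order, the total of these sums is substantially positive unless few hubs take part.

Fix $\eps>0$. In addition to the true signals, which have bias $\delta$, we use two auxiliary families of signals with bias $\delta/2$. Take $Y$ and $\xi$ as in Proposition~\ref{prop:safe} with $\delta'=\delta/2$, and put
\[
X^\circ=Y\vee\xi,\qquad X^*=(-Y)\vee\xi.
\]
Note that $-X^*\le X^\circ$. Let $F^\circ_r$ and $F^*_r$ be the corresponding sets of $r$-safe nodes. Call a node $v$ \emph{$r$-regular} if the following holds, and also holds with $\circ$ and $*$ exchanged: either $v\in F^*_r$, or the component of $v$ in the complement of $F^*_r$ has at most $r$ nodes and is contained in $F^\circ_r$.

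Apply Proposition~\ref{prop:safe} to $Y$ and to $-Y$. It shows that a.s.\ $F^\circ\cup F^*=V(\Gamma)$, and that $\Gamma-F^\circ$ and $\Gamma-F^*$ have finite components. So a.s.\ $o$ is $r$-regular for all large $r$. We fix $r$ so that, for large $n$, the nodes of $\Gamma_n$ that are not $r$-regular have expected volume at most $\eps n/2$. Then we take $Z$ and $K$ from Lemma~\ref{lem:small}(iii) with $\vol(B_{2r}(Z))\le\eps n/2$. Let $A$ consist of $B_{2r}(Z)$ and the nodes that are not $r$-regular. Thus $Z\subseteq A$ and $\E\vol(A)\le\eps n$. Put $R=V(\Gamma_n)\setminus Z$, and call the components of $\Gamma_n-Z$ \emph{pieces}.

Given clocks and signals, we define configurations on $G_n$ as follows. Run the process with $Z$ pinned to $-1$, and with each hub pinned to $0$ until its first ring and to $1$ afterwards. Let $x_0$ be the final configuration. A \emph{schedule} is a sequence $\pi=(h_1,\ldots,h_\ell)$ of distinct hubs. To obtain $x_j$ from $x_{j-1}$, change $h_j$ to $-1$. Then, as long as some node of $R$ has value $1$ and negative field, change it to $-1$. By monotonicity, the result does not depend on the order of these changes and is increasing in the signals. The \emph{work} of the schedule is
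\[
W(\pi)=\sum_{j=1}^{\ell}\ \sum_{v\in N(h_j)\cap R}x_{j-1}(v).
\]
Let $e(\pi)$ be the number of edges between $\{h_1,\ldots,h_\ell\}$ and $R$.

The symbols $x_j$ and $W$ refer to the true signals. We write $x^\circ_j,W^\circ$ and $x^*_j,W^*$ for the same objects built from $X^\circ$ and $X^*$. Finally, let $y_j=-x^*_j$. This is the mirror image of the construction: the signals are $-X^*$, the set $Z$ has value $1$, and the hubs of $\pi$ switch one by one from $-1$ to $1$.

\begin{lemma}\label{lem:sandwich}
For every schedule and every $v\notin A$, we have $y_0(v)\le x^\circ_\ell(v)$ and $y_\ell(v)\le x^\circ_0(v)$.
\end{lemma}

\begin{proof}
The two statements are exchanged by swapping $\circ$ and $*$, so we prove the first. It is trivial if $y_0(v)=-1$, which includes the case that $v$ is a hub. Let $y_0(v)=1$. A node whose ball of radius $r$ misses $Z$ has $x^\circ_0=1$ if it lies in $F^\circ_r$, and has $y_0=-1$ if it lies in $F^*_r$. Since $B_{2r}(v)$ misses $Z$, this applies to every node of $B_r(v)$. In particular $v\notin F^*_r$.

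As $v$ is $r$-regular, its component $S'$ in $\Gamma_n-F^*_r$ has at most $r$ nodes and lies in $F^\circ_r$. Hence $x^\circ_0=1$ on $S'$. Also, $y_0=-1$ at all neighbours of $S'$, including the hubs. Let $S=\{u\in S':y_0(u)=1\}$. Each node of $S$ is stable in $y_0$ for the signals $-X^*\le X^\circ$, although all neighbours of $S$ outside $S$ have value $-1$ in $y_0$. So with signals $X^\circ$, the nodes of $S$ have positive fields in any configuration that equals $1$ on $S$. None of them is changed on the way from $x^\circ_0$ to $x^\circ_\ell$, and so $x^\circ_\ell(v)=1$.
\end{proof}

The next lemma is the energy cycle. It is deterministic.

\begin{lemma}\label{lem:cycle}
For a schedule $\pi$, let $\Delta=\{v\in R:x^\circ_\ell(v)<y_\ell(v)\}$. Then
\[
|\Delta|\le2W^\circ(\pi)+2W^*(\pi)+5\vol(A).
\]
\end{lemma}

\begin{proof}
In this proof, $\Phi$ is the energy for the signals $X^\circ$, keeping only the terms that involve a node of $R$. Put $z=x^\circ_\ell\vee y_\ell$.

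The construction leads from $y_0$ to $y_\ell$ by single changes from $-1$ to $1$. Take the pointwise maximum of each configuration on this path with $x^\circ_\ell$. This gives a path from $x^\circ_\ell\vee y_0$ to $z$. Each step either does nothing or changes the same node as before. The neighbours of that node now have values at least as large as before, and $X^\circ\ge-X^*$. So a change in $R$ lowers $\Phi$ by at least $1$. The change at $h_j$ does take place, because $x^\circ_\ell(h_j)=-1$. It raises $\Phi$ by at most $-2\sum_{v\in N(h_j)\cap R}y_{j-1}(v)$. By Lemma~\ref{lem:sandwich}, every node of $\Delta\setminus A$ is changed. Therefore
\[
\Phi(z)-\Phi(x^\circ_\ell\vee y_0)\le2W^*(\pi)-|\Delta\setminus A|.
\]

Similarly, take the pointwise minimum with $z$ along the path from $x^\circ_0$ to $x^\circ_\ell$. This gives a path from $x^\circ_0\wedge z$ to $x^\circ_\ell$ on which changes in $R$ lower $\Phi$. The change at $h_j$ takes place, because $z(h_j)=1$. It raises $\Phi$ by at most $2\sum_{v\in N(h_j)\cap R}x^\circ_{j-1}(v)$. Therefore
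\[
\Phi(x^\circ_\ell)-\Phi(x^\circ_0\wedge z)\le2W^\circ(\pi).
\]

By Lemma~\ref{lem:sandwich}, outside $A$ we have $x^\circ_\ell\vee y_0=x^\circ_\ell$ and $x^\circ_0\wedge z=z$. So the two left-hand sides sum to at least $-4\vol(A)$, and the lemma follows.
\end{proof}

Write $\hat\E$ and $\hat\Prob$ for expectation and probability conditional on all clocks, and put $w(\pi)=\hat\E W(\pi)$.

\begin{lemma}\label{lem:work}
There is $c=c(\delta,k)>0$ such that every schedule satisfies $w(\pi)\ge c\,e(\pi)-2\hat\E\vol(A)$.
\end{lemma}

\begin{proof}
Put $a=\hat\E\vol(A)$. Given the clocks, $X^\circ$ and $X^*$ have the same law, and $W$ is increasing in the signals. So $\hat\E W^*(\pi)=\hat\E W^\circ(\pi)\le w(\pi)$, and Lemma~\ref{lem:cycle} gives
\[
\hat\E|\Delta|\le4w(\pi)+5a.
\]
For $v\in R$ we have $\hat\E y_\ell(v)=-\hat\E x^\circ_\ell(v)$. Hence
\[
2\hat\E x^\circ_\ell(v)=\hat\E[x^\circ_\ell(v)-y_\ell(v)]\ge-2\hat\Prob(v\in\Delta).
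\]
Raising the bias from $\delta/2$ to $\delta$ and using Lemma~\ref{lem:bias}(ii), we get $\hat\E x_\ell(v)\ge\kappa-2\hat\Prob(v\in\Delta)$. Now $x_{j-1}\ge x_\ell$ for every $j$, and each node of $R$ is adjacent to fewer than $m$ hubs. Thus
\[
w(\pi)\ge\kappa\,e(\pi)-2m\,\hat\E|\Delta|\ge\kappa\,e(\pi)-8m\,w(\pi)-10m\,a.
\]
The lemma follows with $c=\kappa/(8m+1)$.
\end{proof}

The schedule that occurs in the process depends on the signals, so we need concentration for all schedules at once.

\begin{lemma}\label{lem:uniform}
We have $\E\max_\pi|W(\pi)-w(\pi)|=o(n)$.
\end{lemma}

\begin{proof}
Write $W(\pi)=\sum_PW_P(\pi)$, where $W_P$ collects the terms with $v$ in the piece $P$. Then $|W_P|\le K$. Given the clocks, $W_P(\pi)$ depends only on the signals in $P$ and on the subsequence of $\pi$ formed by the hubs adjacent to $P$. There are at most $m^m$ such subsequences.

Group the pieces according to their sets of adjacent hubs. By Lemma~\ref{lem:minor}(iii), the number of groups is $N\le C|H|+1=o(n)$. For a group of $s$ pieces and a fixed subsequence, the sum of the $W_P$ has conditional variance at most $K^2s$. Summing over subsequences and groups, and using the Cauchy--Schwarz inequality, we bound the expectation in the lemma by $m^mK\sqrt{Nn}=o(n)$.
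\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hubs}]
Choose $T_n\to\infty$ so slowly that Proposition~\ref{prop:phase1} holds with $T=T_n$. Call a hub \emph{faulty} if it has announced $-1$, or has not yet rung, by time $T_n$. Faulty hubs have expected volume $o(n)$.

Call a piece \emph{faulty} if it is adjacent to a faulty hub, or if it has not reached its final configuration by time $T_n$ in the pinned process that defines $x_0$. A piece has volume at most $K$. Once its adjacent hubs have rung, it makes a bounded number of further changes, each at rate at least one. Hence faulty pieces also have expected volume $o(n)$. On every other piece, $\sigma_{T_n}\ge x_0$ by monotonicity.

Let $\pi=(h_1,\ldots,h_\ell)$ list the bad hubs that are not faulty, in the order in which they first announce $-1$. All these announcements happen after time $T_n$. We claim that from time $T_n$ until $h_j$ first announces $-1$, we have $\sigma_t\ge x_{j-1}$ on all non-faulty pieces. Indeed, during this period the same inequality holds on $Z$ and on all non-faulty hubs. In $x_{j-1}$, every node of $R$ with value $1$ has positive field. As $\sigma_{T_n}\ge x_0\ge x_{j-1}$ on non-faulty pieces, no update can destroy the inequality there.

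When $h_j$ first announces $-1$, the opinions of its neighbours have sum at most $0$. By the claim, $\sum_{v\in N(h_j)\cap R}x_{j-1}(v)$ is at most the number of neighbours of $h_j$ in $Z\cup H$, plus twice the number in faulty pieces. Summing over $j$ gives
\[
\E W(\pi)\le\vol(Z)+o(n)\le\eps n+o(n).
\]
Lemmas~\ref{lem:work} and~\ref{lem:uniform} now give $c\,\E e(\pi)\le3\eps n+o(n)$. The hubs of $\pi$ have volume at most $e(\pi)+\vol(Z)+o(n)$. Thus the bad hubs have expected volume at most $(3/c+1)\eps n+o(n)$. Since $c$ does not depend on $\eps$, the proposition follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the Main Results}\label{sec:final}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps<1$. Put $\eta=\eps^2/20$. By Lemma~\ref{lem:bias}(i), applied conditionally on $\Gamma$ and the clocks, $\E\rho_t(o)\ge2\delta(1-e^{-t})$. Proposition~\ref{prop:safe} with $\delta'=\delta$ therefore gives
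\[
\Prob(o\in F)=\Prob(\rho_\infty(o)=1)\ge1/2+\delta.
\]
It also shows that a.s.\ either $o\in F_r$ for all large $r$, or the component of $o$ in $\Gamma-F_r$ is the same finite set for all large $r$. Call a component of $\Gamma_n-F_r$ an \emph{island} if it has at most $r$ nodes. By local convergence, we can fix $r$ so that the following hold in $\Gamma_n$ for large $n$: we have $\E|F_r|\ge(1/2+\delta-\eta)n$, and the expected number of nodes that lie neither in $F_r$ nor in an island is at most $\eta n$.

Call $v\in\Gamma_n$ \emph{spoiled} if $B_{2r}(v)$ is adjacent to a bad hub. By Proposition~\ref{prop:hubs} and Lemma~\ref{lem:small}(i), the expected number of spoiled nodes is $o(n)$. An unspoiled node of $F_r$ announces $1$ from time $r$ on. Call an island \emph{sealed} if it contains an unspoiled node. Every neighbour of a sealed island is either a hub that is not bad, or a node of $F_r$ that announces $1$ from time $r$ on. Let $Q$ be the set of nodes of $G_n$ that are neither unspoiled nodes of $F_r$ nor members of sealed islands. Then $\E|Q|\le\eta n+o(n)$.

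(a) The events $v\in F_r$ are independent for nodes at distance more than $2r$. By Lemma~\ref{lem:small}(ii), $|F_r|$ has variance $o(n^2)$. So with probability $1-o(1)$, at least $(1/2+\delta-2\eta)n$ nodes of $F_r$ are unspoiled, and all of them end up correct.

(b) Let $T\ge4r$. By~\eqref{eq:unstable}, there is a deterministic time $t\in[T/4,T/2]$ at which the expected number of unstable nodes is at most $Cn/T$. Suppose that at time $t$ a sealed island has no unstable node, and all hubs adjacent to it have rung. Then its neighbours never change again, and neither do its nodes. The expected number of nodes in the other sealed islands is at most $Cr(1/T+e^{-T/4})n$, which is less than $\eta n$ for large $T$. So the expected number of nodes that change after time $T/2$ is at most $2\eta n+o(n)$. With probability $1-o(1)$, round $Tn$ takes place after time $T/2$.

(c) At termination, a component of incorrect nodes that meets a sealed island is contained in that island. Hence every such component with more than $T\ge r$ nodes is contained in $Q$.

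By Markov's inequality, the probability that one of (a)--(c) fails is at most $3\eta/\eps+o(1)$, which is less than $\eps$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:announced}]
For large $n$ there are no hubs, so $\Gamma_n=G_n$. The process started from $\sigma_0=X$ is again monotone and odd. It makes at most $2\vol(V)$ changes, so~\eqref{eq:unstable} holds with an extra factor of $2$. The trajectory of $v$ up to time $t$ is still determined by the labels in $I_t(v)$. If all signals equal $1$, a node that has rung still announces $1$ unless $I_t(v)$ contains a pinned node. These are the only properties of the initial configuration used in Section~\ref{sec:nohubs}, so Proposition~\ref{prop:safe} holds for this process. Lemma~\ref{lem:bias}(i) gives $\E\rho_t(o)\ge2\delta$, and the proof of Theorem~\ref{thm:main} applies with no spoiled nodes.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
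\appendix
\section{Missing Proofs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Lemma~\ref{lem:bias}]
Both parts are trivial for constant $f$, provided that $\kappa\le1$. Otherwise, let $\varphi(p)$ be the probability that $f=1$ when each signal equals $1$ with probability $p$. The Moore--Shannon inequality~\cite[Section~2.5]{Grimmett} states that
\[
\varphi'(p)\ge\frac{\varphi(p)(1-\varphi(p))}{p(1-p)}.
\]
Equivalently, the ratio of the odds $\varphi(p)/(1-\varphi(p))$ to the odds $p/(1-p)$ is non-decreasing in $p$. If $f$ is odd, then $\varphi(1/2)=1/2$. So $\varphi(p)\ge p$ for $p\ge1/2$, which is (i).

For (ii), let $\theta>1$ be the ratio of the odds of $1/2+\delta$ to those of $1/2+\delta/2$, and put $\kappa=(\theta-1)/(\theta+1)$. Then $\varphi(1/2+\delta)\ge\psi(\varphi(1/2+\delta/2))$, where $\psi(x)=\theta x/(1-x+\theta x)$. The function $\psi$ is increasing and concave, with $\psi(0)=0$ and $\psi(1/2)=(1+\kappa)/2$. Put $a=(\E_{\delta/2}f)_-$. Then $\varphi(1/2+\delta/2)\ge(1-a)/2$, and so $\varphi(1/2+\delta)\ge(1-a)(1+\kappa)/2$. Hence $\E_\delta f\ge\kappa-2a$.
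\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:minor}]
Part (i) is Mader's theorem~\cite{Mader}. Part (ii) follows by recursively applying, as in~\cite{LT}, the theorem that $K_m$-minor-free graphs have balanced separators of size $O_m(\sqrt n)$~\cite{AST}.

For (iii) we use a known argument (see~\cite{Gajarsky}). Start with the graph induced by $U$, and consider the members of $\mathcal P$ in turn. If the current member has two neighbours in $U$ that are not yet adjacent, use it to add an edge between them. The resulting graph on $U$ is a minor of $G$, so at most $C|U|$ members are used. For every unused member $P$, the set $N(P)\cap U$ is a clique in this minor, and so has fewer than $m$ nodes. By (i), the minor has bounded degeneracy. It therefore contains at most $C|U|+1$ cliques, counting the empty one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Passing to a subsequence, we may assume that all $G_n$ satisfy the same one of the two conditions that define $\Ck$. Fix $r$.

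Suppose first that deleting at most $k$ nodes leaves a graph of Euler genus at most $k$. Euler genus is additive over components~\cite{MoharThomassen}, so $\Gamma_n$ has at most $2k$ disjoint non-planar subgraphs. Take a maximal family of disjoint non-planar balls of radius $r$. Every node whose ball of radius $r$ is non-planar lies within distance $2r$ of one of the at most $2k$ centres. By Lemma~\ref{lem:small}(i), there are $o(n)$ such nodes. Hence $B_r(o)$ is a.s.\ planar.

Suppose now that the treewidth is at most $k$, and let $\eps>0$. For a small $\eta>0$, take at most $\eta n$ nodes whose deletion splits $\Gamma_n$ into components with at most $K$ nodes. In a rooted tree decomposition of $\Gamma_n$ of width at most $k$, mark one bag containing each of these nodes. Close the set of marked bags under lowest common ancestors. This at most doubles their number, and afterwards each component of the unmarked part of the tree is adjacent to at most two marked bags (see~\cite{FLMS}).

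Let $Z$ be the union of the marked bags. Then $|Z|\le2(k+1)\eta n$, and each component of $\Gamma_n-Z$ has at most $K$ nodes and at most $2k+2$ neighbours in $\Gamma_n$. If $\eta$ is small enough, Lemma~\ref{lem:small}(i) shows that $B_r(v)$ misses $Z$ for all but $\eps n$ nodes $v$. By local convergence, with probability at least $1-\eps$ the ball $B_r(o)$ lies in a connected set with at most $K$ nodes and at most $2k+2$ neighbours outside it. Since $\eps$ and $r$ were arbitrary, the lemma follows.
\end{proof}

\end{document}
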